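\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Balanced sections of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a hyperplane of $\mathbb{R}^d$ at distance $t$ from the center of $[0,1]^d$. It is proven that, as soon as $t\geq\sqrt{3}/2$, the $(d-1)$-dimensional volume of $H\cap[0,1]^d$ is a Schur-concave function of the squared coordinates of the unit normal of $H$. This constant is optimal in every dimension at least $5$. It follows that, for every $d$ and every $t$ in $[\sqrt{3}/2,\sqrt{d}/2[$, the largest sections are exactly those orthogonal to a diagonal of the hypercube, which proves a conjecture of K\"onig. In the same range, no other section of positive volume is locally extremal and the volume of the diagonal section increases strictly with $d$. The analogous Schur-concavity is established for the volume cut off by $H$, with the optimal constant $1/\sqrt{2}$.
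\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

Fix a non-negative number $t$ and denote by $V$ the $(d-1)$-dimensional volume of $H\cap[0,1]^d$, where $H$ ranges over the hyperplanes of $\mathbb{R}^d$ at distance $t$ from the center of $[0,1]^d$. When $t$ is equal to $0$, the extreme values of $V$ are $1$ and $\sqrt{2}$, by theorems of Douglas Hensley \cite{Hensley} and Keith Ball \cite{Ball}. The question for positive $t$ is due to Vitali Milman, and it was answered in dimensions $2$ and $3$ by Hermann K\"onig and Alexander Koldobsky \cite{KK}. In higher dimensions, the maximum of $V$ has only been determined when $H$ passes close to the vertices. It is attained exactly when $H$ is orthogonal to a diagonal of $[0,1]^d$ if $d\geq3$ and $\sqrt{d-1}/2<t<\sqrt{d}/2$, as shown by James Moody, Corey Stone, David Zach, and Artem Zvavitch \cite{MSZZ}, and if $d\geq5$ and $\sqrt{d-2}/2<t<\sqrt{d}/2$, as shown by Lionel Pournin \cite{Shallow}. These intervals have length of order $1/\sqrt{d}$. A conjecture of K\"onig, recorded in \cite{Deep}, predicts that the same conclusion holds for every $t$ between an absolute constant and $\sqrt{d}/2$.

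More is known about local extrema \cite{AG1,AG2,Konig,Local,Deep}. The sections orthogonal to a diagonal are strictly locally maximal when $t$ is within a distance of order $\sqrt{d}/\log d$ from $\sqrt{d}/2$ \cite{Local}. For large $d$, they are also strictly locally maximal when
\begin{equation}\label{eq.range}
\gamma^++\frac{76}{d}\leq t\leq\sqrt{\frac{\log d}{6}}\qquad\mbox{where}\qquad\gamma^+=\frac{1}{2}\sqrt{1+\sqrt{\frac{2}{3}}}\approx0.674\mbox{,}
\end{equation}
by \cite[Theorem 1.6]{Deep}. The volume $I_d(t)$ of these sections has been studied as a function of $d$ as well. It increases for $d\geq3$ when $t$ is equal to $0$ \cite{BFG}. When $t>\gamma^+$, it increases once $d$ exceeds a threshold that grows exponentially with $t^2$ \cite[Corollary 1.2 and Theorem 4.1]{Deep}.

Here, these statements are made global and independent of the dimension for all $t$ at least $\sqrt{3}/2$. Up to a symmetry of the hypercube, $H$ has a unit normal $a$ in $[0,+\infty[^d$, and $V$ is regarded as a function of $a$. Say that a unit vector $a'$ is \emph{more balanced} than $a$ if the vector of its squared coordinates is majorized by that of $a$ or, equivalently, belongs to the convex hull of the permutations of $(a_1^2,\ldots,a_d^2)$ \cite{MOA}. A function of $a$ is \emph{Schur-concave} in the squared coordinates if it never decreases when $a$ is replaced by a more balanced vector.

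\begin{thm}\label{thm.schur}
If $t\geq\sqrt{3}/2$ then, in every dimension, $V$ is Schur-concave in the squared coordinates of $a$. This fails whenever $d\geq5$ and $1/2<t<\sqrt{3}/2$.
\end{thm}

K\"onig's conjecture follows, together with a description of the local extrema.

\begin{thm}\label{thm.konig}
If $\sqrt{3}/2\leq t<\sqrt{d}/2$, then the following statements hold.
\begin{enumerate}
\item[(i)] $V$ is at most $I_d(t)$, with equality if and only if $H$ is orthogonal to a diagonal of $[0,1]^d$.
\item[(ii)] At every other hyperplane where it is positive, $V$ is neither locally maximal nor locally minimal, even weakly.
\end{enumerate}
\end{thm}

In particular, for large $d$, the upper bound in (\ref{eq.range}) can be replaced by the condition $t<\sqrt{d}/2$. The threshold on $d$ in the monotonicity of $I_d(t)$ also disappears.

\begin{cor}\label{cor.mono}
Assume that $t\geq\sqrt{3}/2$. For every positive integer $d$ such that $I_{d+1}(t)$ is non-zero, $I_d(t)<I_{d+1}(t)$. Moreover, in every dimension and for every $H$,
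$$
V<\sqrt{\frac{6}{\pi}}e^{-6t^2}\mbox{,}
$$
and the right-hand side cannot be replaced by a smaller number.
\end{cor}

While the constant $\sqrt{3}/2$ is optimal in Theorem \ref{thm.schur}, it is not claimed to be optimal in Theorem \ref{thm.konig}. The best constant in Assertion (i) is not determined here. It is only shown to lie between $0.72$ and $\sqrt{3}/2\approx0.866$ (see Remark \ref{rem.low}).

Milman's question has a counterpart for slabs. Denote by $C$ the $d$-dimensional volume of the part of $[0,1]^d$ that $H$ separates from the center, so that the symmetric slab of width $2t$ parallel to $H$ meets the hypercube in a set of volume $1-2C$. Franck Barthe and Alexander Koldobsky \cite{BK} proved that narrow slabs are smallest when they are parallel to a facet and that, for wide slabs, the diagonal is asymptotically extremal. The range $t>\sqrt{d-1}/2$ is treated in \cite{MSZZ}, and a sharp comparison of $C$ with a multiple of a Gaussian tail is given in \cite{HTW}.

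\begin{thm}\label{thm.slab}
If $t\geq1/\sqrt{2}$ then, in every dimension, $C$ is Schur-concave in the squared coordinates of $a$. In particular, no symmetric slab of width $2t$ contains less of $[0,1]^d$ than one orthogonal to a diagonal. The Schur-concavity fails whenever $d\geq4$ and $1/2<t<1/\sqrt{2}$.
\end{thm}

The idea of balancing two squared coordinates at a time comes from the work of Rafa{\l} Lata{\l}a and Krzysztof Oleszkiewicz \cite{LO} on the moments of sums of uniform random variables. It has recently been applied to central sections by Colin Tang and Tomasz Tkocz \cite{TT}, and to entropy by Pang and by Vu Khac Ky (see \cite{Vu}). These arguments rely on a convexity property of a test function, which is not available for the value of a density at a point. It is replaced here by the sign of the fourth derivative of the density itself.

Two estimates for the decay of these densities are established in Section \ref{sec.decay}, and a decomposition that trades many small coordinates for a few large ones is given in Section \ref{sec.mix}. They are combined in Section \ref{sec.sign} to obtain the sign of the third and fourth derivatives. Theorems \ref{thm.schur} and \ref{thm.slab} are proven in Section \ref{sec.schur}, and Theorem \ref{thm.konig} and its corollary in Section \ref{sec.ext}. No computer calculation is needed.

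\section{Two decay estimates for a family of densities}\label{sec.decay}

For $r>0$, let $u_r$ be the function equal to $1/(2r)$ on $[-r,r]$ and to $0$ elsewhere. For a non-zero vector $c$ with non-negative coordinates, let $f_c$ be the convolution of the $u_{c_i}$ over the non-zero coordinates of $c$. This is the density of $\sum c_iX_i$, where the $X_i$ are independent and uniform on $[-1,1]$. It is even and log-concave, hence non-increasing on $[0,+\infty[$, and it vanishes beyond the sum of the coordinates of $c$. It is continuous unless $c$ has a single non-zero coordinate. When $t>1/2$,
\begin{equation}\label{eq.VC}
V=2f_a(2t)\qquad\mbox{and}\qquad C=\int_{2t}^{+\infty}f_a(z)dz\mbox{.}
\end{equation}

The Euclidean norm of $c$ is denoted by $\|c\|$ and its largest coordinate by $\|c\|_\infty$. This section is devoted to the following bounds.

\begin{thm}\label{thm.decay}
Denote $h=f_c$, $s=\|c\|$, and $b=\|c\|_\infty$. If $b\leq y<z$, then
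\begin{equation}\label{eq.decay1}
h(z)\leq h(y)\exp\biggl(-\frac{z^2-y^2}{s^2}\biggr)
\end{equation}
and
\begin{equation}\label{eq.decay2}
h(z)\leq h(y)\exp\biggl(-\frac{3}{2s^2}\Bigl(z-y-\frac{3b}{4}\Bigr)(z+y)\biggr)\mbox{.}
\end{equation}
\end{thm}

As $b$ goes to $0$, the second bound becomes the exact decay of the Gaussian density with the same variance as $h$. The proof compares $u_r$ with the probability density
$$
v_r(\xi)=\frac{3}{4r}\Bigl(1-\frac{\xi^2}{r^2}\Bigr)_+\mbox{,}
$$
where $\xi_+$ stands for $\max\{\xi,0\}$. One checks directly that
\begin{equation}\label{eq.v}
v_r\leq\frac{3}{2}u_r\mbox{,}\qquad v_1=3\int_0^1r^2u_r\,dr\mbox{,}\qquad\mbox{and}\qquad\xi u_r(\xi)=-\frac{r^2}{3}v_r'(\xi)\mbox{.}
\end{equation}

\begin{lem}\label{lem.window}
Denote $\delta=3/8$. If $\alpha+2\delta\leq\beta$ and $g$ is a continuous, non-negative, non-decreasing, and convex function on $[\alpha,\beta]$, then
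$$
\int_{\alpha+\delta}^{\beta-\delta}g(\xi)v_1(\xi)d\xi\leq\int_\alpha^\beta g(\xi)u_1(\xi)d\xi\mbox{.}
$$
\end{lem}
\begin{proof}
By piecewise linear interpolation, it suffices to treat the constant function $1$ and the functions $(\xi-\kappa)_+$ where $\kappa\geq\alpha$. On $[-1,1]$, the distribution functions of $v_1$ and $u_1$ differ by $(\xi-\xi^3)/4$, whose absolute value is at most $1/(6\sqrt{3})<\delta/2$. Hence, for every real number $\beta$,
\begin{equation}\label{eq.cdf}
\int_{-\infty}^{\beta-\delta}v_1(\xi)d\xi\leq\int_{-\infty}^{\beta}u_1(\xi)d\xi\mbox{.}
\end{equation}
By symmetry, the mass of $v_1$ below $\alpha+\delta$ is at least the mass of $u_1$ below $\alpha$, and this settles the constant function. It remains to show that, for all $\kappa$ and $\beta$,
\begin{equation}\label{eq.hinge}
\int_{-\infty}^{\beta-\delta}(\xi-\kappa)_+v_1(\xi)d\xi\leq\int_{-\infty}^{\beta}(\xi-\kappa)_+u_1(\xi)d\xi\mbox{.}
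\end{equation}

The case $\kappa<-1$ follows from the case $\kappa=-1$ and from (\ref{eq.cdf}), so assume that $\kappa\geq-1$. If $\beta\geq1$, then (\ref{eq.hinge}) follows from the second relation in (\ref{eq.v}), because the integral of a convex function against $u_r$ is non-decreasing in $r$. If $\beta<1$, then $L=\beta-\delta-\kappa$ is less than $13/8$, and it can be assumed positive as the left-hand side of (\ref{eq.hinge}) vanishes otherwise. That left-hand side is at most $3L^2/8$ and the right-hand side is equal to $(L+\delta)^2/4$. Since $(1+\delta/L)^2>(16/13)^2>3/2$, the lemma is proven.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.decay}]
Discard the zero coordinates of $c$. One can assume that $h(z)>0$, which forces $c$ to have at least two coordinates. Let $h_i$ be the convolution of the $u_{c_j}$ for $j\neq i$ and denote $\nu_i=-h_i'$. This is a finite signed measure, non-negative on $[0,+\infty[$. The function $h$ is Lipschitz and, for every $i$, $-h'=u_{c_i}*\nu_i$. Moreover, by the last relation in (\ref{eq.v}),
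\begin{equation}\label{eq.stein}
\xi h(\xi)=\sum_i\frac{c_i^2}{3}(v_{c_i}*\nu_i)(\xi)\mbox{.}
\end{equation}
This is the zero bias identity of Stein's method \cite{GR}. The flux identity of \cite{TT} is an integrated form of it.

Let $W$ be equal to $1/h$ on $[y,z]$ and to $0$ elsewhere. For every $i$,
$$
\log\frac{h(y)}{h(z)}=-\int W(\xi)h'(\xi)d\xi=\int(u_{c_i}*W)d\nu_i\mbox{.}
$$
Consider a bounded, non-negative function $w$ supported in $[y,z]$ such that $v_r*w\leq u_r*W$ whenever $0<r\leq b$. As $y\geq b$, these convolutions vanish on $]-\infty,0]$. Therefore, by (\ref{eq.stein}),
\begin{equation}\label{eq.test}
\int\xi w(\xi)h(\xi)d\xi=\sum_i\frac{c_i^2}{3}\int(v_{c_i}*w)d\nu_i\leq\frac{s^2}{3}\log\frac{h(y)}{h(z)}\mbox{.}
\end{equation}

By the first relation in (\ref{eq.v}), one can take $w=2W/3$, which gives (\ref{eq.decay1}). The inequality (\ref{eq.decay2}) is trivial if $z-y\leq3b/4$. Otherwise, let $w$ be the restriction of $W$ to $[y+3b/8,z-3b/8]$. Since $h$ is log-concave and non-increasing on $[y,z]$, the function $1/h$ is convex and non-decreasing there. For any real number $p$ and any $r$ in $]0,b]$, Lemma \ref{lem.window} applied with $g(\xi)=1/h(p+r\xi)$, $\alpha=(y-p)/r$, and $\beta=(z-p)/r$ shows that $(v_r*w)(p)\leq(u_r*W)(p)$. For this $w$, the left-hand side of (\ref{eq.test}) is $(z-y-3b/4)(z+y)/2$, and (\ref{eq.decay2}) follows.
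\end{proof}

\section{A decomposition into mixtures}\label{sec.mix}

A \emph{mixture} of densities is their average with respect to a probability measure. In this section, coordinates equal to $1$ are extracted from a vector whose coordinates may all be very small.

\begin{thm}\label{thm.mix}
Consider a positive integer $n$ and a non-zero vector $c$ with coordinates in $[0,1]$. The density $f_c$ is a mixture of densities of the forms
\begin{enumerate}
\item[(i)] $u_1^{*i}*u_r$ where $0\leq i<n$ and $0<r\leq1$, and
\item[(ii)] $u_1^{*n}*f_{c'}$ where $c'$ is a non-zero vector such that
$$
\|c'\|_\infty\leq\|c\|_\infty\qquad\mbox{and}\qquad\|c'\|^2+n\|c'\|_\infty\leq\|c\|^2\mbox{.}
$$
\end{enumerate}
\end{thm}

The starting point is the classical identity
\begin{equation}\label{eq.merge}
u_p*u_q=\int_{|p-q|}^{p+q}u_r\frac{r\,dr}{2pq}\mbox{,}
\end{equation}
valid for positive $p$ and $q$, whose two sides are the same trapezoid. It expresses that a uniform random variable is a coordinate of a uniform point on a $2$-dimensional sphere. The next lemma makes it possible to stop exactly at $1$ when (\ref{eq.merge}) is iterated.

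\begin{lem}\label{lem.split}
Consider $p$ and $q$ in $]0,1]$ such that $\eta=p+q-1$ is positive. The density $u_p*u_q$ is a mixture of $u_1*u_\eta$ and of densities $u_r$ where $0<r\leq1$.
\end{lem}
\begin{proof}
Since $p$ and $q$ are at most $1$, one has $|p-q|\leq1-\eta$. Split the integral in (\ref{eq.merge}) at $1-\eta$. By (\ref{eq.merge}) again, its portion over $[1-\eta,1+\eta]$ is the product of $u_1*u_\eta$ with $\eta/(pq)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mix}]
It suffices to treat the case $n=1$, as the general case follows by applying it repeatedly to $c'$. Assume that the non-zero coordinates of $c$ are $c_1\geq\cdots\geq c_m$. It is shown by induction on $j$ that $f_c$ is a mixture of densities of the form (ii) and of densities
\begin{equation}\label{eq.state}
u_p*u_{c_{j+1}}*\cdots*u_{c_m}\qquad\mbox{where}\qquad0<p\leq\min\{1,c_1+\cdots+c_j\}\mbox{.}
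\end{equation}
This is clear when $j=1$, and it is the desired statement when $j=m$.

Consider a density (\ref{eq.state}) with $j<m$ and denote $q=c_{j+1}$. If $p+q\leq1$, then by (\ref{eq.merge}), it is a mixture of densities (\ref{eq.state}) with $j+1$ in place of $j$. Otherwise, by Lemma \ref{lem.split}, it is a mixture of such densities and of $u_1*f_{c'}$, where $c'=(\eta,c_{j+2},\ldots,c_m)$ and $\eta=p+q-1$. As $0<\eta\leq q$, one has $\|c'\|_\infty\leq q\leq\|c\|_\infty$. In addition, $c_1$ to $c_{j+1}$ are all at least $q$, so that
$$
\|c\|^2-\|c'\|^2=c_1^2+\cdots+c_{j+1}^2-\eta^2\geq q(p+q)-\eta^2=q+\eta(q-\eta)\geq\|c'\|_\infty\mbox{.}
$$
Hence, $u_1*f_{c'}$ is of the form (ii).
\end{proof}

\section{The sign of the third and fourth derivatives}\label{sec.sign}

Throughout the section, $k$ is equal to $3$ or $4$ and derivatives are taken in the sense of distributions. The following theorem is the core of the article.

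\begin{thm}\label{thm.sign}
For every non-zero vector $a$ with non-negative coordinates, $(-1)^kf_a^{(k)}$ is non-negative on the interval $\bigl]\sqrt{k-1}\,\|a\|,+\infty\bigr[$.
\end{thm}

Each factor $u_R$ of a convolution turns one derivative into a finite difference, because $-u_R'=(\delta_R-\delta_{-R})/(2R)$ where $\delta_R$ is the Dirac mass at $R$. The resulting alternating sum is controlled by an inequality of Bonferroni type.

\begin{lem}\label{lem.bonf}
Consider a density $h=f_c$, positive numbers $R_1$ to $R_k$, and a real number $x$. Denote $y=x-R_1-\cdots-R_k$. Assume that, for every $j$,
$$
y+2R_j>0\qquad\mbox{and}\qquad h(y+2R_j)\leq\theta_jh(y)\mbox{,}
$$
where the $\theta_j$ are non-negative and sum to at most $1$. If $f=u_{R_1}*\cdots*u_{R_k}*h$, then $(-1)^kf^{(k)}$ is non-negative on $]x,+\infty[$.
\end{lem}
\begin{proof}
First observe that $h(z+2R_j)\leq\theta_jh(z)$ for every $z\geq y$. Indeed, if $h(y+2R_j)$ vanishes, then so does $h(z+2R_j)$. Otherwise, $h(y)$ is positive and $h(z+2R_j)h(y)\leq h(z)h(y+2R_j)$ by log-concavity.

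For a subset $S$ of $\{1,\ldots,k\}$, let $R_S$ be the sum of the $R_j$ over $S$. Up to a positive constant factor, the value of $(-1)^kf^{(k)}$ at $z+R_1+\cdots+R_k$ is
$$
\sum_S(-1)^{|S|}h(z+2R_S)\mbox{.}
$$
Every set of odd size is obtained by adding an element to a set of even size. Hence, when $z\geq y$,
$$
\sum_{|S|\text{ odd}}h(z+2R_S)\leq\sum_{|S|\text{ even}}\;\sum_{j\notin S}h(z+2R_S+2R_j)\leq\sum_{|S|\text{ even}}h(z+2R_S)\mbox{,}
$$
as desired.
\end{proof}

Lemma \ref{lem.bonf} will be used when $R_1$ to $R_{k-2}$ are at least $1$ and $R_{k-1}=R_k=1$. For such numbers, denote
\begin{equation}\label{eq.K}
K(m)=\frac{(R_1+\cdots+R_{k-1}+m)^2}{k-1}-R_1^2-\cdots-R_{k-1}^2\mbox{.}
\end{equation}

\begin{prop}\label{prop.elem}
There exists a number $P$ in $[16/3,8]$ such that $K(2)\leq P$ and
$$
\sum_{j=1}^k\exp\biggl(-\frac{4R_j(R_j+1)}{P}\biggr)<1\mbox{.}
$$
\end{prop}
\begin{proof}
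For $R\geq1$, denote $\lambda(R)=(R-1)(5-R)_+/3$, a number in $[0,4/3]$. Let $\Lambda$ be the sum of the $\lambda(R_j)$, to which $R_{k-1}$ and $R_k$ do not contribute. Expanding (\ref{eq.K}) gives
$$
K(2)=6+\frac{(R_1-1)(5-R_1)}{2}
$$
when $k=3$ and
$$
K(2)=\frac{16}{3}+\frac{(R_1-1)(5-R_1)+(R_2-1)(5-R_2)-(R_1-R_2)^2}{3}
$$
when $k=4$. Take $P=6+3\Lambda/2$ in the former case and $P=16/3+\Lambda$ in the latter. Then $K(2)\leq P$ and $16/3\leq P\leq8$. Now observe that
$$
\frac{2}{R(R+1)}\leq1-\frac{3}{5}\lambda(R)\mbox{.}
$$
This is clear when $R=1$ or $R\geq5$. In between, it amounts to $R^3-4R^2+10\geq0$, and the minimum of that polynomial over the positive numbers is $14/27$. Since $e^{-E}\leq1/(eE)$ for every positive $E$, the sum in the statement is at most $P(k-3\Lambda/5)/(8e)$. The numerator is equal to
$$
\frac{9}{10}(4+\Lambda)(5-\Lambda)\qquad\mbox{or}\qquad\frac{3}{5}\Bigl(\frac{16}{3}+\Lambda\Bigr)\Bigl(\frac{20}{3}-\Lambda\Bigr)
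$$
depending on whether $k$ is $3$ or $4$. Both are at most $108/5$, so the sum is at most $2.7/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sign}]
Assume that $a_1\geq\cdots\geq a_d$ and, appending zeros if needed, that $d\geq k$. Denote $x=\sqrt{k-1}\,\|a\|$. By the Cauchy--Schwarz inequality,
$$
a_1+\cdots+a_{k-2}<x\qquad\mbox{and}\qquad a_1+\cdots+a_{k-1}\leq x\mbox{.}
$$
Call a density $f$ \emph{good} if $(-1)^kf^{(k)}$ is non-negative on $]x,+\infty[$. Mixtures of good densities are good, and so are the densities supported in $[-x,x]$. Two cases are considered. As the statement is invariant under scaling, $a$ can be normalized differently in each of them.

\medskip
\noindent\emph{Case 1: $x<a_1+\cdots+a_{k-2}+3a_{k-1}$.} Here $a_{k-1}$ is positive, and it is normalized to $1$. Set $R_j=a_j$ for $j\leq k-1$ and $R_k=1$. The number
$$
m=x-a_1-\cdots-a_{k-1}
$$
belongs to $[0,2[$, and the vector $c=(a_k,\ldots,a_d)$ satisfies $\|c\|^2=K(m)$. If $c$ is zero, then $f_a$ is supported in $[-x,x]$. Assume otherwise. Since $K$ is convex and $K(0)\leq0$,
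\begin{equation}\label{eq.Km}
0<K(m)\leq\frac{m}{2}K(2)\leq\frac{mP}{2}\leq4m\mbox{,}
\end{equation}
where $P$ is given by Proposition \ref{prop.elem}. In particular, $m$ is positive.

Apply Theorem \ref{thm.mix} to $c$ with $n=1$. This writes $f_a$ as a mixture of two kinds of densities. The first kind is $f=u_{a_1}*\cdots*u_{a_{k-1}}*u_r$ where $0<r\leq1$. In that case, $(-1)^kf^{(k)}$ is a combination of Dirac masses, and those with a negative coefficient are located at or below $a_1+\cdots+a_{k-1}-r$, which is less than $x$. Hence, $f$ is good.

The second kind is $f=u_{R_1}*\cdots*u_{R_k}*h$, where $h=f_{c'}$ and the numbers $s=\|c'\|$ and $b=\|c'\|_\infty$ satisfy $b\leq1$ and $s^2\leq K(m)-b$. With the notation of Lemma \ref{lem.bonf}, $y=m-1$. Denote $y_*=\max\{|y|,b\}$ and let $R$ be any of the $R_j$. Then
$$
h(y_*)\leq h(y)\mbox{,}\qquad y_*\leq1<y+2R\mbox{,}\qquad\mbox{and}\qquad y_*^2-y^2\leq b\mbox{.}
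$$
By (\ref{eq.decay1}) applied between $y_*$ and $y+2R$, one has $h(y+2R)\leq e^{-E}h(y)$, where
$$
E=\frac{(y+2R)^2-y_*^2}{s^2}\geq\frac{4R(y+R)-b}{K(m)-b}\geq\frac{4R(y+R)}{K(m)}\mbox{.}
$$
The last step uses that $4R(y+R)\geq4m\geq K(m)$. As $m\leq2$,
$$
y+R=m+R-1\geq\frac{m(R+1)}{2}\mbox{,}
$$
and it follows from (\ref{eq.Km}) that $E\geq4R(R+1)/P$. By Proposition \ref{prop.elem} and Lemma \ref{lem.bonf}, $f$ is good.

\medskip
\noindent\emph{Case 2: $x\geq a_1+\cdots+a_{k-2}+3a_{k-1}$.} By continuity, there is a positive number $\ell$, at least $a_{k-1}$, such that
$$
\max\{a_1,\ell\}+\cdots+\max\{a_{k-2},\ell\}+3\ell=x\mbox{.}
$$
Normalize $\ell$ to $1$ and set $R_j=\max\{a_j,1\}$ for $j\leq k$. Then $R_{k-1}=R_k=1$ and
$$
x=R_1+\cdots+R_k+1\mbox{.}
$$
Let $q$ be the number of indices $j\leq k-2$ such that $a_j\leq1$, and let $c$ be the vector formed by the coordinates of $a$ that are at most $1$. By (\ref{eq.K}), $\|c\|^2=K(2)+q+1$. Again, $c$ can be assumed non-zero.

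Apply Theorem \ref{thm.mix} to $c$ with $n=q+2$, and convolve the result with the $u_{a_j}$ such that $a_j>1$. The densities that come from (i) vanish beyond $R_1+\cdots+R_k$, so they are good. The others are of the form $f=u_{R_1}*\cdots*u_{R_k}*h$, where $h=f_{c'}$ and the numbers $s=\|c'\|$ and $b=\|c'\|_\infty$ satisfy $b\leq1$ and
\begin{equation}\label{eq.s}
s^2\leq K(2)+q+1-(q+2)b\mbox{.}
\end{equation}
This time, $y$ is equal to $1$ and therefore at least $b$. If $R$ is any of the $R_j$, then by (\ref{eq.decay2}), $h(y+2R)\leq e^{-E}h(y)$, where
$$
E=\frac{6}{s^2}\Bigl(R-\frac{3b}{8}\Bigr)(R+1)\geq\frac{6R(R+1)}{s^2}\Bigl(1-\frac{3b}{8}\Bigr)\mbox{.}
$$

If $q\leq1$, then the right-hand side of (\ref{eq.s}) is at most $(3P/2)(1-3b/8)$. Indeed, both expressions are affine in $b$, and the inequality holds at $b=0$ and $b=1$ because $K(2)\leq P$ and $4\leq P\leq16$. Hence $E\geq4R(R+1)/P$, and $f$ is good by Proposition \ref{prop.elem} and Lemma \ref{lem.bonf}.

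If $q=2$, then $k=4$, every $R_j$ is equal to $1$, and $K(2)=16/3$. By (\ref{eq.s}),
$$
s^2\leq\frac{25}{3}-4b\leq\frac{25}{3}\Bigl(1-\frac{3b}{8}\Bigr)\mbox{.}
$$
Hence $E\geq36/25>\log4$, and Lemma \ref{lem.bonf} applies with every $\theta_j$ equal to $1/4$.
\end{proof}

\section{The Schur-concavity of volume sections}\label{sec.schur}

Balancing the coordinates of $a$ does not affect the first three moments of $f_a$, so it changes $f_a$ by a fourth derivative. The next proposition, which is in the spirit of \cite{LO}, puts that derivative in a form suited to Theorem \ref{thm.sign}.

\begin{prop}\label{prop.bal}
Consider two unit vectors $a$ and $a'$ in $[0,+\infty[^d$. If $a'$ is more balanced than $a$, then there is a finite non-negative measure $\mu$ on the non-zero vectors $c$ of $[0,+\infty[^d$ of norm at most $1$ such that
$$
f_{a'}-f_a=\int f_c^{(4)}d\mu(c)\mbox{.}
$$
\end{prop}
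\begin{proof}
Up to permutations, $a'$ is obtained from $a$ by finitely many transfers \cite[Lemma 2.B.1]{MOA}. In each of them, a squared coordinate $A$ is continuously decreased and a squared coordinate $B$ is increased by the same amount, while $A$ remains at least $B$. It is enough to treat one transfer.

The Fourier transforms of $u_1$ and $v_1$ are $\phi(\xi)=(\sin\xi)/\xi$ and
\begin{equation}\label{eq.psi}
\psi(\xi)=3\int_0^1p^2\phi(p\xi)dp\mbox{.}
\end{equation}
They satisfy $\phi'(\xi)=-\xi\psi(\xi)/3$ and $(\xi^3\psi(\xi))'=3\xi^2\phi(\xi)$. Therefore,
$$
\frac{d}{dr}\Bigl(r^3\bigl(\psi(\alpha r)\phi(\beta r)-\phi(\alpha r)\psi(\beta r)\bigr)\Bigr)=\frac{\alpha^2-\beta^2}{3}r^4\psi(\alpha r)\psi(\beta r)\mbox{,}
$$
which is an instance of Lommel's formula for Bessel functions. Take $\alpha=\sqrt{A}\,\xi$ and $\beta=\sqrt{B}\,\xi$. Integrating over $[0,1]$ and using (\ref{eq.psi}) yields
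\begin{align*}
\Bigl(\frac{\partial}{\partial B}-\frac{\partial}{\partial A}\Bigr)\phi(\alpha)\phi(\beta)&=\frac{\xi^2}{6}\bigl(\psi(\alpha)\phi(\beta)-\phi(\alpha)\psi(\beta)\bigr)\\
&=\frac{A-B}{2}\,\xi^4\int_{[0,1]^3}r^4p^2q^2\phi(rp\alpha)\phi(rq\beta)\,dp\,dq\,dr\mbox{.}
\end{align*}

Multiply this by the product of the $\phi(a_i\xi)$ over the other coordinates, and integrate along the transfer. The left-hand side becomes the Fourier transform of $f_{a'}-f_a$. The right-hand side becomes an integral, with non-negative weights, of the Fourier transforms of $f_c^{(4)}$, where $c$ is obtained from a unit vector by multiplying two coordinates by $rp$ and $rq$. Such a vector has norm at most $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.schur} and \ref{thm.slab}]
Assume that $a'$ is more balanced than $a$. By Proposition \ref{prop.bal} and Theorem \ref{thm.sign}, the distribution $f_{a'}-f_a$ is non-negative on $]\sqrt{3},+\infty[$. As it is a continuous function on $]1,+\infty[$, it is non-negative at every point of $[\sqrt{3},+\infty[$. Likewise, the continuous function
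$$
x\mapsto\int_x^{+\infty}\bigl(f_{a'}(z)-f_a(z)\bigr)dz
$$
coincides with $-\int f_c^{(3)}d\mu(c)$, since both have compact support and the same derivative. It is thus non-negative on $[\sqrt{2},+\infty[$. By (\ref{eq.VC}), the two Schur-concavity statements follow. The statement on slabs holds because $(1,\ldots,1)/\sqrt{d}$ is more balanced than every unit vector.

It remains to show that the constants are optimal. Take $k=4$ for Theorem \ref{thm.schur} and $k=3$ for Theorem \ref{thm.slab}. Assume that $d\geq k+1$ and that $x=2t$ belongs to $]1,\sqrt{k-1}[$. For every small enough $\eta>0$, there is a vector $c$ in $\mathbb{R}^{k-1}$ such that $\|c\|^2=1-2\eta^2$, whose coordinates sum to $\sigma=x+\sqrt{2}\eta$ and are all at least $2\eta$. Indeed, the ratio between the coordinate sum and the norm of $(1,\beta,\ldots,\beta)$ increases continuously from $1$ to $\sqrt{k-1}$ as $\beta$ goes from $0$ to $1$, so one can take a multiple of such a vector where $\beta$ stays away from $0$. On $[\sigma-4\eta,+\infty[$, the function $f_c(z)$ if $k=4$, or its integral over $[z,+\infty[$ if $k=3$, is a positive multiple of $(\sigma-z)_+^2$. Consider the unit vectors
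$$
a=(c,\sqrt{2}\eta,0,\ldots,0)\qquad\mbox{and}\qquad a'=(c,\eta,\eta,0,\ldots,0)\mbox{.}
$$
Up to a common positive factor, the values of $V$ (if $k=4$) or $C$ (if $k=3$) at these vectors are the expectations of $(\sqrt{2}\eta+Y)_+^2$, where $Y$ is $\sqrt{2}\eta X_1$ for $a$ and $\eta(X_1+X_2)$ for $a'$. These two variables are centered and have the same variance, but only the second one is less than $-\sqrt{2}\eta$ with positive probability. The value at $a'$ is therefore smaller than the value at $a$, although $a'$ is more balanced.
\end{proof}

\section{The extremality of diagonal sections}\label{sec.ext}

Theorem \ref{thm.schur} only provides weak inequalities. They are made strict by the following algebraic observation.

\begin{lem}\label{lem.const}
If $n\geq2$ and $x$ is fixed, then $a\mapsto f_a(x)$ is not equal to a non-zero constant on any non-empty open subset of $\mathbb{S}^{n-1}\cap\,]0,+\infty[^n$.
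\end{lem}
\begin{proof}
Integrating $n$ times the expression of $f_a^{(n)}$ as a combination of Dirac masses gives the classical formula
\begin{equation}\label{eq.formula}
f_a(x)=\frac{1}{2^n(n-1)!\,a_1\cdots a_n}\sum_{\varepsilon\in\{-1,1\}^n}\varepsilon_1\cdots\varepsilon_n(\varepsilon\mathord{\cdot}a-x)_+^{n-1}\mbox{.}
\end{equation}
Assume that the lemma fails on some open set, and shrink that set so that each $\varepsilon\mathord{\cdot}a-x$ has constant sign on it. There the sum in (\ref{eq.formula}) is a polynomial $Q(a)$ of degree less than $n$, and $Q(a)-\kappa a_1\cdots a_n$ vanishes for some $\kappa\neq0$. By analyticity, the latter polynomial vanishes on the whole sphere, so it is a multiple of $\|a\|^2-1$. Comparing the terms of highest degree shows that $\|a\|^2$ divides $a_1\cdots a_n$. This is impossible as that monomial has degree $1$ in $a_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.konig}]
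Consider a unit vector $a$ in $[0,+\infty[^d$ at which $V$ is positive and whose coordinates are not all equal. The convex hull of the permutations of $(a_1^2,\ldots,a_d^2)$ has dimension $d-1$. Hence, every neighborhood of $a$ contains a non-empty open subset of $\mathbb{S}^{d-1}\cap\,]0,+\infty[^d$ made of vectors more balanced than $a$. If $V$ were locally maximal at $a$, then by Theorem \ref{thm.schur}, it would be equal to $V(a)$ on such a subset, which contradicts Lemma \ref{lem.const}.

Now let $a_1\geq\cdots\geq a_n$ be the positive coordinates of $a$. As $V(a)$ is positive and $t>1/2$, one has $n\geq2$. The vectors $a'$ of $\mathbb{S}^{n-1}\cap\,]0,+\infty[^n$ such that
$$
(a'_1)^2+\cdots+(a'_j)^2>a_1^2+\cdots+a_j^2
$$
for every $j<n$ form an open set whose closure contains $(a_1,\ldots,a_n)$. Once completed with zeros, they are all less balanced than $a$, so $V$ is at most $V(a)$ at each of them. By Lemma \ref{lem.const} again, $V$ is not locally minimal at $a$. This proves (ii).

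Finally, $V\leq I_d(t)$ by Theorem \ref{thm.schur}, and $I_d(t)$ is positive because $t<\sqrt{d}/2$. Any vector where equality holds is a local maximum with positive volume. By (ii), its coordinates are all equal, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.mono}]
If $I_{d+1}(t)$ is non-zero, then $t<\sqrt{d+1}/2$. Since $I_d(t)$ is the volume of the section of $[0,1]^{d+1}$ with normal $(1,\ldots,1,0)/\sqrt{d}$, it is less than $I_{d+1}(t)$ by Theorem \ref{thm.konig}. The sequence $I_d(t)$ is therefore zero at first and then strictly increasing. According to Georg P\'olya \cite{Polya}, its limit is $\sqrt{6/\pi}\,e^{-6t^2}$. As $V\leq I_d(t)$, the result follows.
\end{proof}

\begin{rem}\label{rem.low}
By (\ref{eq.formula}), when $3/(2\sqrt{5})\leq t\leq1$,
$$
I_4(t)=\frac{8(1-t)^3}{3}\qquad\mbox{and}\qquad I_5(t)=\frac{\sqrt{5}}{24}\Bigl(\frac{5}{2}-\sqrt{5}\,t\Bigr)^4\mbox{.}
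$$
Thus $I_5(0.72)<0.0585<I_4(0.72)$. Neither Assertion (i) of Theorem \ref{thm.konig} nor the monotonicity in Corollary \ref{cor.mono} can then be extended down to $t=0.72$, even though this value is greater than $\gamma^+$. The solution of $I_4(t)=I_5(t)$ close to $0.7219$ is a natural candidate for the optimal constant in K\"onig's conjecture, but this is left open. By Theorem \ref{thm.schur}, it cannot be reached through the Schur-concavity of $V$ on the whole sphere.
\end{rem}

\end{document}
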